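\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Rem}[The]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathrm{tr}}
\begin{document}

\begin{center}
{\Large\bf A Short Proof of Uniqueness and Ellipticity for the Monge-Amp\`ere Equation in Bidegree $(n-1,\,n-1)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} We give an elementary proof of Popovici's theorem on the Monge-Amp\`ere-type equation for Gauduchon metrics: normalised solutions are unique, and the principal part of the linearisation is the Laplacian of an explicit Hermitian metric, up to a constant. One pointwise calculation gives both the linearisation and a linear differential inequality for the difference of two solutions. The second derivative test then shows that this difference is constant, so no theorem on elliptic equations is quoted. We also correct a numerical factor in the original formula for the metric.}

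\section{Introduction}\label{section:introd}

Throughout, $X$ is a compact connected complex manifold with $\dim_{\C}X=n\geq 2$, equipped with an arbitrary Hermitian metric $\omega$. All functions are real-valued.

A real $(n-1,\,n-1)$-form $\Gamma$ defines the Hermitian form $\xi\mapsto\Gamma\wedge i\xi\wedge\bar\xi/\omega^n$ on $(1,\,0)$-covectors, which gives a meaning to its positivity and to its eigenvalues. Every $\Gamma>0$ equals $\gamma^{n-1}$ for exactly one $(1,\,1)$-form $\gamma>0$, written $\Gamma^{\frac{1}{n-1}}$, and $\gamma$ is a smooth function of $\Gamma$ (cf. [Mic82]). Indeed, if $g$ is the matrix of $\gamma$ in local coordinates, the matrix $M$ of $\gamma^{n-1}/(n-1)!$ is the cofactor matrix of $g$, and this relation is inverted by $g=(\det M)^{\frac{1}{n-1}}\,{}^tM^{-1}$.

For a $C^2$ function $h$, put
$$Dh:=i\partial\bar\partial h\wedge\omega^{n-2}+\frac{i}{2}\,\big(\partial h\wedge\bar\partial\omega^{n-2}-\bar\partial h\wedge\partial\omega^{n-2}\big).$$
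We call $\varphi\in C^2(X)$ {\bf admissible} if $\omega^{n-1}+D\varphi>0$, and in that case we set
$$\gamma_\varphi:=(\omega^{n-1}+D\varphi)^{\frac{1}{n-1}},\qquad F(\varphi):=\log\frac{\gamma_\varphi^n}{\omega^n}.$$
Given a smooth function $f$, the equation to be studied is
$$\gamma_\varphi^n=e^f\,\omega^n,\qquad\mbox{i.e.}\qquad F(\varphi)=f.\eqno(\star)$$
Its {\bf linearisation} at $\varphi$ is the differential $d_\varphi F$, as in [Pop15, \S7].

This equation was introduced by Popovici [Pop15] and, independently, by Tosatti and Weinkove [TW13]. If $\omega$ is Gauduchon, then so is $\gamma_\varphi$, and $\gamma_\varphi^{n-1}$ lies in the Aeppli class of $\omega^{n-1}$. For such $\omega$, Sz\'ekelyhidi, Tosatti and Weinkove [STW17] proved that $(\star)$ can be solved once a suitable constant is added to $f$. Our subject is the main result of [Pop15], which concerns uniqueness and ellipticity. We write $\star$ for the Hodge star operator of $\omega$, and $\Delta_\alpha:=\tr_\alpha(i\partial\bar\partial)$ for any $(1,\,1)$-form $\alpha>0$.

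\begin{The}\label{The:main} {\rm([Pop15, Theorem 1.3])} Let $(X,\,\omega)$ be as above.

\vspace{1ex}

\noindent $(i)$\, For every $f$, equation $(\star)$ has at most one admissible solution $\varphi$ with $\sup_X\varphi=0$.

\vspace{1ex}

\noindent $(ii)$\, Let $\varphi$ be admissible and let $\rho:=\star(\omega^{n-1}+D\varphi)$. Then $\rho$ and
\begin{equation}\label{eqn:Theta}
\Theta:=(\tr_\rho\omega)\,\frac{\omega^{n-1}}{(n-1)!}-\bigg((n-1)!\,\frac{\omega^n}{\rho^n}\bigg)^{\frac{1}{n-1}}\star(\star\rho)^{\frac{1}{n-1}}
\end{equation}
are positive definite, and $d_\varphi F$ has principal part
$$\frac{(n-2)!}{n-1}\,\Delta_{\tilde\lambda},\qquad\mbox{where}\quad\lambda:=\Theta^{\frac{1}{n-1}}\quad\mbox{and}\quad\tilde\lambda:=\frac{1}{(n-1)!}\,\frac{\lambda}{\lambda^n/\omega^n}.$$
\end{The}

The factor $(n-1)!$ inside the large bracket of (\ref{eqn:Theta}) is missing from the arXiv text of [Pop15], whose numbering we follow. It is needed when $n\geq 3$. With it, $\tilde\lambda$ is exactly the metric of [Pop15, Corollary 7.3], which is the precise version of $(ii)$ given there (see Remark \ref{Rem:factor}).

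\vspace{2ex}

\noindent{\bf The method and its relation to earlier proofs}

\vspace{1ex}

Our proof uses a single operator and a single inequality:
\begin{equation}\label{eqn:L}
L_\varphi h:=\frac{n}{n-1}\,\frac{\gamma_\varphi\wedge Dh}{\gamma_\varphi^n},\qquad F(\varphi+h)-F(\varphi)\leq L_\varphi h.
\end{equation}
The inequality is $\log(1+t)\leq t$, summed over eigenvalues. It is an equality to first order, so $L_\varphi$ is the linearisation. It also gives $L_\varphi u\geq 0$ whenever $\varphi$ and $\varphi+u$ both solve $(\star)$. We then find that the maximum points of $u+(1-|z-y|^2)^m/m$ converge to $y$ as $m\to\infty$, for any $y$ near a maximum point of $u$. This forces $u$ to be constant.

In [Pop15, \S6], the equation is first moved to bidegree $(1,\,1)$ by the Hodge star operator and the Lefschetz decomposition. A difference of $n^{th}$ powers is then factorised, an auxiliary metric is extracted from the two solutions, and Hopf's strong maximum principle is quoted. The linearisation takes a separate computation, which compares the star operators of two metrics ([Pop15, \S7]). These steps all disappear here, and $\star$ occurs only because it appears in the statement of $(ii)$.

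Later work on related equations also derives uniqueness from the maximum principle (see e.g. [TW19], [Hua24]). The shortest earlier argument that we know is the general one for fully nonlinear equations (cf. [GT83, \S17.1]). One computes the linearisation, averages it over the segment joining the two solutions, and applies Hopf's theorem. That theorem is usually obtained from the weak maximum principle, the boundary point lemma and the choice of a ball touching the maximum set ([GT83, Theorem 3.1, Lemma 3.4, Theorem 3.5]). Our uniqueness proof needs neither a derivative of $F$ nor an average, and it replaces these three steps with one paragraph of calculus.

The underlying ideas have clear sources. The wedge-product expression for the linearisation is due to Fu, Wang and Wu [FWW10, \S3], for $\partial\bar\partial$-exact variations. The inequality in (\ref{eqn:L}) expresses the classical concavity of $\log\det$. In its arithmetic-geometric mean form it is used for uniqueness in [FWW10, \S2], where one of the two metrics is K\"ahler and the inequality can be integrated. Perturbing by a radial function is Hopf's idea [Hop27], and powers of $1-|z|^2$ are familiar auxiliary functions (cf. [GT83, Chapter 9]). What we contribute is the shorter route through these ideas.

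\section{Uniqueness for equation $(\star)$}\label{section:uniqueness}

It costs nothing to prove slightly more than part $(i)$ of Theorem \ref{The:main}.

\begin{The}\label{The:uniqueness} If $\varphi,\psi\in C^2(X)$ are admissible and $\gamma_\psi^n\geq\gamma_\varphi^n$ on $X$, then $\psi-\varphi$ is constant.
\end{The}

Part $(i)$ follows, since the normalisation $\sup_X\varphi=\sup_X\psi=0$ makes this constant vanish. It also follows that $F(\varphi)=f+c$ is solvable for at most one $c\in\R$.

In local holomorphic coordinates, let $e_j:=i\,dz_j\wedge d\bar z_j$ and $\widehat e_j:=\bigwedge_{k\neq j}e_k$. The $e_j$ commute and have square zero, so
\begin{equation}\label{eqn:power}
\Big(\sum_j b_j\,e_j\Big)^{n-1}=(n-1)!\,\sum_j\Big(\prod_{k\neq j}b_k\Big)\,\widehat e_j .
\end{equation}

\begin{Lem}\label{Lem:key} Let $\varphi$ be admissible and let $\gamma:=\gamma_\varphi$. Fix a point $x\in X$.

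\vspace{1ex}

\noindent $(i)$\, Suppose that $\varphi+h$ is admissible, and let $t_1,\dots,t_n$ be the eigenvalues of $Dh$ with respect to $\gamma^{n-1}$ at $x$. Then, at $x$,
\begin{equation}\label{eqn:key}
F(\varphi+h)-F(\varphi)=\frac{1}{n-1}\sum_j\log(1+t_j)\ \leq\ \frac{1}{n-1}\sum_j t_j=L_\varphi h.
\end{equation}

\noindent $(ii)$\, Choose coordinates such that $\omega=\sum e_j$ and $\gamma=\sum\gamma_j\,e_j$ at $x$, and put $G:=\gamma_1\cdots\gamma_n$. The principal part of $L_\varphi$ at $x$ is
\begin{equation}\label{eqn:principal}
\frac{1}{(n-1)^2\,G}\,\sum_j\Big(\sum_{k\neq j}\gamma_k\Big)\,\frac{\partial^2}{\partial z_j\partial\bar z_j}.
\end{equation}
\end{Lem}

\noindent{\it Proof.} $(i)$\, Choose coordinates such that $\gamma=\sum e_j$ and $\gamma_{\varphi+h}=\sum b_j\,e_j$ at $x$. By (\ref{eqn:power}),
$$Dh=\gamma_{\varphi+h}^{n-1}-\gamma^{n-1}=(n-1)!\,\sum_j t_j\,\widehat e_j,\qquad\mbox{with}\quad 1+t_j=\prod_{k\neq j}b_k>0.$$
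Hence $\prod_j(1+t_j)=(b_1\cdots b_n)^{n-1}=(\gamma_{\varphi+h}^n/\gamma^n)^{n-1}$ and $n\,\gamma\wedge Dh=(\sum_j t_j)\,\gamma^n$. These are the two equalities in (\ref{eqn:key}), and the inequality is $\log(1+t)\leq t$.

\vspace{1ex}

\noindent $(ii)$\, The second-order term of $\gamma\wedge Dh$ is $i\partial\bar\partial h\wedge\gamma\wedge\omega^{n-2}$. It suffices to substitute
$$\gamma\wedge\omega^{n-2}=(n-2)!\,\sum_j\Big(\sum_{k\neq j}\gamma_k\Big)\,\widehat e_j\qquad\mbox{and}\qquad\gamma^n=n!\,G\,e_1\wedge\dots\wedge e_n$$
in the definition (\ref{eqn:L}) of $L_\varphi$. \hfill$\Box$

\vspace{2ex}

\noindent{\it Proof of Theorem \ref{The:uniqueness}.} Put $L:=L_\varphi$ and $u:=\psi-\varphi$. After adding a constant to $\psi$, we may assume that $\max_Xu=0$. By (\ref{eqn:key}), we have $Lu\geq 0$. By (\ref{eqn:principal}) and the identity $D1=0$, in any chart
$$L=\sum_{j,\,k}A^{jk}\,\frac{\partial^2}{\partial z_j\partial\bar z_k}+V,$$
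where $(A^{jk})$ is a continuous positive definite Hermitian matrix and $V$ is a continuous real vector field. In particular, $Lv\leq 0$ at every local maximum of a $C^2$ function $v$.

Take a chart centred at a zero of $u$ and containing $\{|z|\leq 2\}$. Fix any $y$ with $|y|<1$, and set
$$q:=1-|z-y|^2,\qquad B:=\{q>0\}.$$
For every integer $m\geq 2$, the function $u+q^m/m$ is positive at $0\in B$ and non-positive on $\partial B$. Its maximum over $\overline B$ is therefore positive and attained at some $x_m\in B$. Thus $u(x_m)>-1/m$, and at $x_m$ we have
$$0\ \geq\ L\Big(u+\frac{q^m}{m}\Big)\ \geq\ q^{m-2}\,\bigg(q\,Lq+(m-1)\sum_{j,\,k}A^{jk}\,\frac{\partial q}{\partial z_j}\,\frac{\partial q}{\partial\bar z_k}\bigg).$$
On $\overline B$, the last sum is at least $\delta\,|z-y|^2$ and $|q\,Lq|\leq C$, for constants $\delta,C>0$ independent of $m$. Since $q(x_m)>0$, we get
$$(m-1)\,\delta\,|x_m-y|^2\leq C.$$
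So $x_m\to y$, and $u(y)=\lim u(x_m)=0$. The non-empty closed set $\{u=0\}$ is therefore open, hence equal to $X$. \hfill$\Box$

\begin{Rem}{\rm The last two paragraphs prove the case of Hopf's principle that we need. Any proof of Theorem \ref{The:main} has to establish or quote a statement of this kind. Indeed, if $n=2$ and $\Delta_\omega u=0$, then $F(\varepsilon u)=F(-\varepsilon u)$ for small $\varepsilon$, so part $(i)$ implies that smooth $\Delta_\omega$-harmonic functions are constant on every compact Hermitian surface.}
\end{Rem}

\section{The linearised operator of equation $(\star)$}\label{section:linearisation}

Admissibility is an open condition in $C^2(X)$, and $F(\varphi)$ is a smooth function of the $2$-jet of $\varphi$. So $F$ is differentiable as a map from $C^2$ to $C^0$, and from $C^{k,\,\alpha}$ to $C^{k-2,\,\alpha}$ for $k\geq 2$ and $0<\alpha<1$. Its differential can be read off from Lemma \ref{Lem:key}.

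\begin{Prop}\label{Prop:linearisation} For every admissible $\varphi$, we have $d_\varphi F=L_\varphi$.
\end{Prop}

\noindent{\it Proof.} Let $t_1,\dots,t_n$ be the eigenvalues of $Dh$ with respect to $\gamma_\varphi^{n-1}$ at a given point. For small $s\in\R$, the two equalities in (\ref{eqn:key}), applied to $sh$, give
$$F(\varphi+sh)-F(\varphi)=\frac{1}{n-1}\sum_j\log(1+s\,t_j)=s\,L_\varphi h+O(s^2).\eqno\Box$$

\vspace{1ex}

\noindent{\it End of proof of Theorem \ref{The:main}.} It remains to write (\ref{eqn:principal}) in the notation of part $(ii)$. We work at a point, in the coordinates of Lemma \ref{Lem:key}\,$(ii)$, where $\star$ exchanges $e_j$ and $\widehat e_j$. Put $N:=(n-1)!$. By (\ref{eqn:power}),
$$\rho=\star\gamma^{n-1}=\sum_j\rho_j\,e_j,\qquad\mbox{with}\quad\rho_j=\frac{NG}{\gamma_j}>0.$$
Hence (\ref{eqn:principal}) equals
\begin{equation}\label{eqn:principal-rho}
\frac{(n-2)!}{n-1}\,\sum_j a_j\,\frac{\partial^2}{\partial z_j\partial\bar z_j},\qquad\mbox{where}\quad a_j:=\sum_{k\neq j}\frac{1}{\rho_k}>0.
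\end{equation}
Now $(\star\rho)^{\frac{1}{n-1}}=\gamma$ and $\rho^n/\omega^n=N\,(NG)^{n-1}$, so (\ref{eqn:Theta}) becomes
$$\Theta=\Big(\sum_k\frac{1}{\rho_k}\Big)\sum_j\widehat e_j-\frac{1}{NG}\sum_j\gamma_j\,\widehat e_j=\sum_j a_j\,\widehat e_j>0.$$
The root of this diagonal form is diagonal, say $\lambda=\sum\lambda_j\,e_j$, and (\ref{eqn:power}) gives $a_j=N\,(\lambda^n/\omega^n)/\lambda_j$. This says that $\tilde\lambda=\sum a_j^{-1}\,e_j$. Therefore (\ref{eqn:principal-rho}) is $\frac{(n-2)!}{n-1}\,\Delta_{\tilde\lambda}$. \hfill$\Box$

\vspace{2ex}

The more detailed formulae of [Pop15, Proposition 7.1 and Corollary 7.3] are contained in the above. Indeed, (\ref{eqn:principal-rho}) is $\frac{(n-2)!}{n-1}\,\big((\tr_\rho\omega)\,\Delta_\omega-\Delta_\rho\big)$, where $N\,\tr_\rho\omega=(\tr_\omega\gamma)/G$. The first-order terms are given by the identity $L_\varphi h=\frac{1}{n-1}\,\tr_{\gamma^{n-1}}Dh$ from (\ref{eqn:key}).

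\begin{Rem}\label{Rem:factor}{\rm In [Pop15, Corollary 7.3], $\tilde\lambda$ is defined as $\sum a_j^{-1}e_j$, in agreement with what we have found. The additional factor in (\ref{eqn:Theta}) compensates for a factor $((n-1)!)^{-\frac{1}{n-1}}$ that appears in the formula for $\star(\star\rho)^{\frac{1}{n-1}}$ in [Pop15, \S6] and is dropped in the next step there. To see that it is needed, take $\varphi=0$. By (\ref{eqn:principal}), the principal part is $\frac{1}{n-1}\,\Delta_\omega$. Without the factor, the recipe in part $(ii)$ would give
$$\frac{n-N^{-\frac{1}{n-1}}}{(n-1)^2}\,\Delta_\omega,$$
and the two operators coincide only when $n=2$.}
\end{Rem}

\vspace{2ex}

\noindent{\bf References.}

\vspace{1ex}

\noindent [FWW10]\, J. Fu, Z. Wang, D. Wu --- {\it Form-type Calabi-Yau Equations} --- Math. Res. Lett. {\bf 17} (2010), no. 5, 887-903.

\vspace{1ex}

\noindent [GT83]\, D. Gilbarg, N. S. Trudinger --- {\it Elliptic Partial Differential Equations of Second Order} --- 2nd edition, Grundlehren Math. Wiss. {\bf 224}, Springer, 1983.

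\vspace{1ex}

\noindent [Hop27]\, E. Hopf --- {\it Elementare Bemerkungen \"uber die L\"osungen partieller Differentialgleichungen zweiter Ordnung vom elliptischen Typus} --- Sitzungsber. Preuss. Akad. Wiss. (1927), 147-152.

\vspace{1ex}

\noindent [Hua24]\, L. Huang --- {\it The Form-type Calabi-Yau Equation on a Class of Complex Manifolds} --- arXiv:2406.12595.

\vspace{1ex}

\noindent [Mic82]\, M. L. Michelsohn --- {\it On the Existence of Special Metrics in Complex Geometry} --- Acta Math. {\bf 149} (1982), 261-295.

\vspace{1ex}

\noindent [Pop15]\, D. Popovici --- {\it Aeppli Cohomology Classes Associated with Gauduchon Metrics on Compact Complex Manifolds} --- Bull. Soc. Math. France {\bf 143} (2015), no. 4, 763-800; arXiv:1310.3685.

\vspace{1ex}

\noindent [STW17]\, G. Sz\'ekelyhidi, V. Tosatti, B. Weinkove --- {\it Gauduchon Metrics with Prescribed Volume Form} --- Acta Math. {\bf 219} (2017), 181-211.

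\vspace{1ex}

\noindent [TW13]\, V. Tosatti, B. Weinkove --- {\it Hermitian Metrics, $(n-1,\,n-1)$ Forms and Monge-Amp\`ere Equations} --- arXiv:1310.6326.

\vspace{1ex}

\noindent [TW19]\, V. Tosatti, B. Weinkove --- {\it The Complex Monge-Amp\`ere Equation with a Gradient Term} --- arXiv:1906.10034.

\end{document}
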